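# ANALYTICITY ON CONNECTED FAMILIES OF CIRCLES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $f$ be a continuous function which extends holomorphically from each circle of a family. Assuming that any two of the circles can be joined within the family by a rectifiable path, we give a necessary and sufficient geometric condition for every such $f$ to be holomorphic. We then show that the result fails for continuous paths, even for circles of radius one whose centres run along a curve which is Hölder continuous of every order less than one.

## 1. Introduction and the main results

Let $\Delta(c,r)$ be the open disc with centre $c$ and radius $r$, and let $\Delta=\Delta(0,1)$. For $p=(c,r)$ put $D_p=\Delta(c,r)$ and $C_p=bD_p$. A function $f$ *extends holomorphically from* $C_p$ if $f|C_p$ is the boundary function of some $F_p$ which is continuous on $\overline D_p$ and holomorphic on $D_p$.

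We identify a family of circles with a set $\mathcal P\subset\mathbb C\times(0,\infty)$ and denote the union of its circles by $K$. Adapting the terminology of Globevnik [G1], we call $\mathcal P$ a *test family* if every continuous function on $K$ which extends holomorphically from all circles of $\mathcal P$ is holomorphic in the interior of $K$. We call $\mathcal P$ *rectifiably connected* if any two of its points are joined by a rectifiable path in $\mathcal P$. Piecewise $C^1$ one-parameter families and connected open families have this property.

There are two simple reasons why a family may fail to be a test family. For $r\ge0$ consider the continuous function
$$
f_r(z)=\begin{cases} z(|z|^2-r^2)/\overline z^{\,2} & (|z|>r)\\ 0 & (|z|\le r).\end{cases}\tag{1.1}
$$
It extends holomorphically from $C_p$ whenever $\overline D_p$ contains the set $\{|z|\le r\}$ or is contained in it. For $r=0$ this shows that a point common to all the closed discs is an obstruction. The case $r>0$ suggests a definition. A circle $C_p$, $p\in\mathcal P$, *separates* $\mathcal P$ if every disc $D_q$, $q\in\mathcal P$, either contains $D_p$ or is contained in $D_p$, and at least one contains $D_p$ strictly. Our first result says that there are no other obstructions.

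**Theorem 1.1** *Let $\mathcal P$ be a rectifiably connected family which contains more than one circle. Then $\mathcal P$ is a test family if and only if*

*(i) the closed discs $\overline D_p$, $p\in\mathcal P$, have no common point, and*

*(ii) no circle of $\mathcal P$ separates $\mathcal P$.*

If the circles have equal radii, or if $\mathcal P$ is open, then (ii) holds automatically.

Conditions (i) and (ii) involve no regularity, so one might expect the theorem to hold for all continuous paths. It does not. A rectifiable path has a Lipschitz parametrization, and no weaker modulus of continuity suffices.

**Theorem 1.2** *Let $\omega$ be a positive nondecreasing function on $(0,\infty)$ with $\omega(s)/s\to\infty$ as $s\to0$, and let $\varepsilon>0$. There are a continuous function $e:\mathbb R\to\mathbb C$ of period $1$, with*
$$
|e(t)|<\varepsilon,\qquad |e(t)-e(s)|\le\omega(|t-s|)\quad(s\ne t),
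$$
*and a bounded continuous function $f$ on $\mathbb C$ which extends holomorphically from each circle $b\Delta(t+e(t),1)$, $t\in\mathbb R$, and is holomorphic on no nonempty open set.*

Theorem 1.1 is proved in Sections 2–7 and Theorem 1.2 in Sections 8 and 9.

Agranovsky and Globevnik [AG] treated one-parameter families of circles for rational and real analytic $f$. For continuous $f$, Tumanov [T1] proved that the circles $b\Delta(t,1)$, $t\in\mathbb R$, form a test family. In [T2] he extended this to families $b\Delta(c(t),r(t))$ whose first and last closed discs are disjoint. He assumed that $c$ and $r$ are piecewise $C^3$, that $c$ is injective, that $|c'|>|r'|$, and that no circle lies in the closed disc bounded by another. He remarked that the disjointness is the crucial hypothesis and that the others were added for the convenience of the proof. Theorems 1.1 and 1.2 determine how far these hypotheses can be removed. Nested circles were allowed by Globevnik [G2, G3] for special families made of two pencils, and by Agranovsky [A] for $C^1$ chains shrinking to two points, under regularity assumptions on $f$. The main theorem of [G1] concerns a disconnected family and is independent of our results.

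As in [AG, G1, T2], we regard $F_p$ as a function on the variety
$$
\Lambda_p=\{(z,w):\ (z-c)(w-\overline c)=r^2,\ 0<|z-c|<r\}.
$$
When $p$ runs along a path and $z$ is fixed, $w$ describes a curve. Tumanov [T2], following H. Lewy, showed that Cauchy integrals over this curve depend holomorphically on $z$, and used the fact that the curve passes through infinity when $z$ is a centre. We use both ideas. His argument needs control of the self-intersections of the curve, which in our setting are arbitrary. We therefore take the Cauchy integral of $\log(\xi-F_p)$ and show that its exponential is rational in $\xi$. This device comes from the work of Wermer [W] and Harvey and Lawson [HL], and the way we cross a rectifiable curve goes back to Alexander [Al]. We then count those zeros and poles which move with $w$. This integer forces the discs to have a common point unless many of the extensions agree. A different count of moving zeros is used in [A].

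The proof of Theorem 1.2 uses a Venetian blind construction. It is close to the one by which Chang and Csörnyei [CC] move a circle, with small arcs deleted, within a set of small area. We combine it with a duality argument modelled on Bishop's proof of the Rudin–Carleson theorem [Bi].

## 2. Cauchy integrals over closed rectifiable curves

Let $Y$ be a connected complex manifold. Let $R$ be a holomorphic function without zeros on $Y\times\{|\xi|>1\}$, of the form
$$
R(y,\xi)=\xi^k\Bigl(1+\sum_{j\ge1}a_j(y)\xi^{-j}\Bigr),\qquad k\in\mathbb Z.\tag{2.1}
$$
By Kronecker's theorem [Ga, Ch. XV], $R(y,\cdot)$ is rational if and only if the Hankel matrix $(a_{i+j-1}(y))_{i,j\ge1}$ has finite rank $N$. In that case $N$ is the degree of the reduced denominator of $\xi^{-k}R$, and the leading minor of order $N$ is nonzero.

Suppose that $R(y,\cdot)$ is rational for all $y$ in a nonempty open set. By Baire's theorem all minors of some order vanish identically, so $R(y,\cdot)$ is rational for every $y\in Y$. Let $N$ be the maximal rank. Where the leading minor of order $N$ is nonzero, Cramer's rule shows that the monic numerator and denominator of $\xi^{-k}R$ have holomorphic coefficients. Their zeros lie in $\overline\Delta$, so these coefficients are bounded and extend to $Y$. Thus
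$$
R=P/Q,\tag{2.2}
$$
where $P,Q$ are monic polynomials in $\xi$ whose coefficients are bounded holomorphic functions on $Y$.

Suppose now that $Y$ is a domain $V$ in the Riemann sphere. Removing from $P$ and $Q$ all factors $\xi-\alpha$ with constant $\alpha$, we get
$$
R(w,\xi)=\prod_{\alpha}(\xi-\alpha)^{n_\alpha}\,\frac{P_1(w,\xi)}{Q_1(w,\xi)},\qquad P_1(\cdot,\alpha)Q_1(\cdot,\alpha)\not\equiv0\quad(\alpha\in\mathbb C).\tag{2.3}
$$
Only finitely many $n_\alpha$ are nonzero. The integer $n_\alpha$ is the order of $R(w,\cdot)$ at $\alpha$ for all $w$ outside a discrete set, so it is determined by $R$. We call
$$
m=k-\sum_\alpha n_\alpha
$$
the *moving degree* of $R$ on $V$. It is additive under multiplication, and it is zero if $R$ does not depend on $w$.

**Lemma 2.1** *Let $Y=U\times V$ be a bidisc and let $R(z,w,\xi)$ be rational in $\xi$. Then the moving degree of $R(z,\cdot,\cdot)$ on $V$ is the same for all $z$ outside a discrete subset of $U$.*

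**Proof.** Let $d_P(z)$ be the degree of the greatest common divisor of the polynomials $P(z,w,\cdot)$, $w\in V$, and define $d_Q(z)$ likewise. Then $\sum n_\alpha=d_P(z)-d_Q(z)$. The polynomials $\xi^jP(z,w,\xi)$, with $0\le j<\deg P$ and $w\in V$, span the multiples of this divisor of degree less than $2\deg P$. Their span therefore has dimension $2\deg P-d_P(z)$. The rank of a family of vectors depending holomorphically on $z$ is constant outside a discrete set. The same applies to $Q$. ∎

Let $\eta:[a,b]\to\mathbb C$ be a closed Lipschitz curve with image $\Gamma$. Call $x\in\Gamma$ *regular* if $\eta^{-1}(x)$ is a finite subset of $(a,b)$ at whose points the derivatives $\eta'(t)$ exist and are nonzero real multiples of one unit vector $\tau=\tau(x)$. Let $\sigma(t)=\pm1$ be the sign of $\eta'(t)/\tau$. Almost every point of $\Gamma$, with respect to length, is regular. This follows from the area formula and the fact that there are only countably many transversal self-intersections.

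Near a regular point $x$ the set $\Gamma$ consists of finitely many arcs tangent to one line. Let $y\to0$ nontangentially, with $\operatorname{Im}(y/\tau)>0$. Then $x+y$ and $x-y$ eventually lie in fixed components $V_+(x)$ and $V_-(x)$ of $\mathbb C\setminus\Gamma$. For every continuous $\varphi$ on $[a,b]$,
$$
\frac1{2\pi i}\int_a^b\varphi(t)\,d\log\frac{\eta(t)-x-y}{\eta(t)-x+y}\ \longrightarrow\sum_{\eta(t)=x}\sigma(t)\varphi(t).\tag{2.4}
$$
Indeed, near $t_0\in\eta^{-1}(x)$ the kernel is $O\bigl(|y|/(|t-t_0|+|y|)^2\bigr)$ and its integral tends to $2\pi i\sigma(t_0)$. Away from $\eta^{-1}(x)$ it is $O(|y|)$.

We use the theorems of Fatou and Privalov in the following form. Let $h$ be holomorphic on a component $V$, and consider the regular points at which $V$ is $V_+(x)$ or $V_-(x)$. If $h$ is bounded, it has a nontangential limit from the corresponding side at almost every such point. If $h$, bounded or not, has nontangential limit zero on a set of positive length, then $h\equiv0$. These statements reduce to the classical ones for domains with rectifiable boundary in the usual way: one forms a Lipschitz subdomain of $V$ from translates of a fixed triangle with vertices in a small compact set of such points.

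**Lemma 2.2** *Let $n$ be a locally constant integer-valued function on $\mathbb C\setminus\Gamma$ and let $E\subset[a,b]$ be measurable. Suppose that, for almost every regular $x$,*
$$
n(V_+(x))-n(V_-(x))=\sum_{t\in E,\ \eta(t)=x}\sigma(t).
$$
*Then $\int_E(\psi\circ\eta)'\,dt=0$ for every smooth function $\psi$. If $\eta(E)$ has length zero, then $n$ is constant.*

**Proof.** Almost every horizontal line meets $\Gamma$ in finitely many points, each of which is regular, has a nonhorizontal tangent and satisfies the hypothesis. On such a line $n$ is a step function with the prescribed jumps. This gives the last assertion.

In general $|n-n(\infty)|$ is bounded on the line by the number of $t$ for which $\eta(t)$ lies on the line. This number is an integrable function of the height, so $n$ is locally integrable. Integration along horizontal lines, and similarly along vertical lines, gives
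$$
\int n\,\partial_1\chi\,dA=\int_E\chi(\eta)\operatorname{Im}\eta'\,dt,\qquad
\int n\,\partial_2\chi\,dA=-\int_E\chi(\eta)\operatorname{Re}\eta'\,dt
$$
for test functions $\chi$. We may assume that $\psi$ has compact support. Take $\chi=\partial_2\psi$ in the first identity and $\chi=\partial_1\psi$ in the second, and subtract. ∎

Let $g:[a,b]\to\overline\Delta$ be continuous. For $w,w'\notin\Gamma$ and $|\xi|>1$ put
$$
k(w,w')=\frac1{2\pi i}\int_a^b d\log\frac{\eta-w}{\eta-w'},
$$
$$
R(w,w',\xi)=\xi^{k(w,w')}\exp\Bigl[\frac1{2\pi i}\int_a^b\log\Bigl(1-\frac g\xi\Bigr)\,d\log\frac{\eta-w}{\eta-w'}\Bigr].\tag{2.5}
$$
These expressions do not change when one Möbius map is applied to $\eta,w,w'$. So we allow $\eta$ to be a closed Lipschitz curve in the Riemann sphere. Note that $R(w,w',\xi)R(w',w'',\xi)=R(w,w'',\xi)$.

We call the pair $(\eta,g)$ *rational* if all the functions $R(w,w',\cdot)$ are rational. In this case let $m(w)$ be the moving degree of $R(\cdot,w',\cdot)$ on the component of the complement of $\Gamma$ which contains $w$. It does not depend on $w'$.

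**Proposition 2.3** *Suppose that $R(w,w',\cdot)$ is rational for one $w'$ and all $w$ in some disc. Then:*

*(a) The pair $(\eta,g)$ is rational.*

*(b) $\int_{\{g=\alpha\}}(\psi\circ\eta)'\,dt=0$ for each $\alpha\in\mathbb C$ and each smooth function $\psi$ on the sphere.*

*(c) If $\eta'=0$ almost everywhere on each set $\{g=\alpha\}$, then $m(w_1)-m(w_2)=k(w_1,w_2)$ for all $w_1,w_2\notin\Gamma$.*

**Proof.** We may assume that $\infty\notin\Gamma$. By (2.4), at each regular point $x$,
$$
R(x+y,x-y,\xi)\ \longrightarrow\prod_{\eta(t)=x}(\xi-g(t))^{\sigma(t)},\tag{2.6}
$$
locally uniformly for $|\xi|>1$.

Call a component $V$ *good* if $R(w,w',\cdot)$ is rational for all $w\in V$. By hypothesis a good component exists. Suppose that $V$ is good and that $\{V_+(x),V_-(x)\}=\{V,V_1\}$ on a set of positive length. At almost every point of this set the coefficients in (2.2) have nontangential limits from the side of $V$. By (2.6), $R(w,w',\cdot)$ then has a nontangential limit from the side of $V_1$, and this limit is rational. On a subset of positive length its degree is bounded. So on this subset all Hankel minors of some fixed order have nontangential limit zero. By Privalov's theorem they vanish on $V_1$, and $V_1$ is good.

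Thus the characteristic function of the union of the good components has jump zero almost everywhere. Lemma 2.2 with $E=\emptyset$ gives (a).

Now write $R(\cdot,w',\cdot)$ in the form (2.3) on each component $V$, with exponents $n_\alpha(V)$. Fix $\alpha$. At almost every regular $x$, and from both sides, the polynomials $P_1,Q_1$ have nontangential limits which do not vanish at $\alpha$. Comparing orders at $\alpha$ in (2.6), we get
$$
n_\alpha(V_+(x))-n_\alpha(V_-(x))=\sum_{\eta(t)=x,\ g(t)=\alpha}\sigma(t).
$$
Lemma 2.2 gives (b). Under the hypothesis of (c) it also shows that $n_\alpha(V)$ does not depend on $V$. Then $k(w,w')-m(w)=\sum n_\alpha$ does not depend on $w$, which gives (c). ∎

## 3. Slicing the varieties $\Lambda_p$ along a path of circles

In this section and the next, $p(t)=(c_t,r_t)$, $a\le t\le b$, is a Lipschitz path, and we write $D_t,C_t,F_t$ for $D_{p(t)},C_{p(t)},F_{p(t)}$. The function $f$ is continuous on $\mathbb C$, satisfies $|f|\le1$, and extends holomorphically from each $C_t$.

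**From now on we put $F_p=f$ outside $D_p$.** By the maximum principle $F_t(z)$ is continuous in $(z,t)$ and bounded by $1$. Put
$$
\rho_t(z)=r_t^2-|z-c_t|^2,\qquad \rho_t^+=\max(\rho_t,0),\qquad w_t(z)=\overline z+\frac{\rho_t^+(z)}{z-c_t},
$$
$$
\lambda_t(z,w)=(z-c_t)(w-\overline z)-\rho^+_t(z).
$$
Thus $\lambda_t=(z-c_t)(w-w_t(z))$ for $z\ne c_t$. If $z\notin D_t$, then $w_t(z)=\overline z$. If $z\in\overline D_t$, then
$$
\lambda_t(z,w)=(z-c_t)(w-\overline c_t)-r_t^2,\tag{3.1}
$$
which is the polynomial defining $\Lambda_{p(t)}$.

The open set $X=\mathbb C\setminus(\overline D_a\cup\overline D_b)$ is connected. For $z\in X$, the map $t\mapsto w_t(z)$ is a closed Lipschitz curve in the sphere. A point $w\in\mathbb C$ lies off this curve exactly when $(z,w)$ belongs to the open set
$$
Y=\{(z,w)\in X\times\mathbb C:\ \lambda_t(z,w)\ne0\text{ for all }t\}.
$$
Let $k(z,w,w')$ and $R(z,w,w',\xi)$ be the functions of Section 2 for $\eta(t)=w_t(z)$ and $g(t)=F_t(z)$. The next lemma is a version of [T2, Lemma 3] for Lipschitz paths.

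**Lemma 3.1** *The function $R$ is holomorphic on the set where $(z,w)\in Y$, $(z,w')\in Y$ and $|\xi|>1$.*

**Proof.** The integer $k$ is locally constant, and $R$ is clearly holomorphic in $w,w',\xi$. Fix these variables and put $\varphi(s)=\log(1-s/\xi)$. Let $U$ be a disc with $\overline U\times\{w,w'\}\subset Y$. Note that $\overline z\ne w,w'$ on $\overline U$, since $w_a(z)=\overline z$. We must show that
$$
\Phi(z)=\int_{\{t:\,z\in D_t\}}\varphi(F_t(z))\,H_t(z)\,dt,\qquad H_t(z)=\frac{\partial}{\partial t}\log\frac{\lambda_t(z,w)}{\lambda_t(z,w')},
$$
is holomorphic on $U$. Here $H_t$ is computed from the polynomial (3.1), for those $t$ at which $p'(t)$ exists. It is holomorphic near $\overline U\cap\overline D_t$ and uniformly bounded on these sets. Writing (3.1) as $(z-c_t)(w-\overline z)-\rho_t(z)$, and denoting the derivative in $t$ by a dot, we find
$$
H_t(z)=-\frac{\dot\rho_t(z)}{z-c_t}\,\kappa(z)\quad(z\in U\cap C_t),\qquad \kappa(z)=\frac1{w-\overline z}-\frac1{w'-\overline z}.\tag{3.2}
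$$
For fixed $z$ we have $\dot\rho_t(z)=0$ at almost every $t$ with $\rho_t(z)=0$. So (3.2) and dominated convergence show that $\Phi$ is continuous.

Let $\chi\in C_c^\infty(U)$ and put $h=\chi\,\varphi(f)\,\kappa$. By the theorems of Fubini and Stokes and by (3.2),
$$
\int\Phi\,\frac{\partial\chi}{\partial\overline z}\,dA=-\frac12\int_a^b\!\!\int_0^{2\pi}(h\dot\rho_t)(c_t+r_te^{i\theta})\,d\theta\,dt .
$$
The normal velocity of $C_t$ is $\dot\rho_t/(2r_t)$, so the right side equals
$$
\int_{D_a}h\,dA-\int_{D_b}h\,dA .
$$
This is clear for smooth $h$ and follows for continuous $h$ by approximation. Both integrals vanish because $U\subset X$. Hence $\Phi$ is holomorphic. ∎

**Proposition 3.2** *For each $z\in X$ the pair $(w_t(z),F_t(z))$ is rational.*

**Proof.** Let $X_0$ be the interior of the set of such $z$. For large $|z|$ the curve is constant and $R\equiv1$, so $X_0\ne\emptyset$. Let $z_0\in X\cap\overline{X_0}$ and choose a bidisc $U\times V\subset Y$ centred at a point $(z_0,w')$. The function $R(z,w,w',\cdot)$ is rational for $(z,w)$ in a nonempty open subset of $U\times V$. By Lemma 3.1 and the remarks following (2.1), it is rational for all $(z,w)\in U\times V$. Proposition 2.3(a) gives $U\subset X_0$. Since $X$ is connected, $X_0=X$. ∎

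Write $p\sim q$ if $D_p\cap D_q\ne\emptyset$ and $F_p=F_q$ on $D_p\cap D_q$. This intersection is convex. So if $p\not\sim q$, then $F_p$ and $F_q$ agree at no more than countably many of its points. Put
$$
E_s=\{t\in[a,b]:\ p(t)\sim p(s)\}.
$$
This set is relatively closed in the open set $\{t:D_t\cap D_s\neq\emptyset\}$.

**Proposition 3.3** *If every set $E_s$ has measure zero, then the discs $\overline D_t$, $a\le t\le b$, have a common point.*

**Proof.** By Fubini's theorem the set of $(s,t,z)$ with $z\in D_s\cap D_t$ and $F_s(z)=F_t(z)$ has measure zero. Hence, for almost every $z$, all the sets $\{t:z\in D_t,\ F_t(z)=\alpha\}$, $\alpha\in\mathbb C$, have measure zero. On $\{t:z\notin D_t\}$ the function $w_t(z)$ is constant. So Proposition 2.3(c) applies for almost every $z\in X$, and the moving degrees satisfy
$$
m(z,w)-m(z,w')=k(z,w,w').\tag{3.3}
$$

Let $\Theta(z,w)$ be the increment of $\arg\lambda_t(z,w)$ over $[a,b]$. This is a continuous function on $Y$, and
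$$
\Theta(z,w)-\Theta(z,w')=2\pi k(z,w,w').
$$
By (3.3), for almost every $z$ the number
$$
\theta(z)=\Theta(z,w)-2\pi m(z,w)\tag{3.4}
$$
does not depend on $w$. By Lemma 2.1, $\theta$ agrees almost everywhere with a continuous function near each point of $X$, and hence on all of $X$. We denote this continuous function by $\theta$ again.

Since $\rho_a^+=\rho_b^+=0$ on $X$, the function $\theta$ is a continuous branch of
$$
\arg\frac{z-c_b}{z-c_a}.
$$
For large $|z|$ we have $m=0$ and $\lambda_t=(z-c_t)(w-\overline z)$, so $\theta(z)\to0$ as $z\to\infty$.

If $\overline D_a$ and $\overline D_b$ were disjoint, there would be no such branch on a circle slightly larger than $C_a$. So they meet, and their union contains the segment $[c_a,c_b]$. It follows that $\theta$ is the principal branch $\operatorname{Arg}$.

Let $t_1<t_2<t_3$, and write $c_j,D_j$ for $c_{t_j},D_{t_j}$. Apply what we have proved to the intervals $[t_1,t_2]$, $[t_2,t_3]$ and $[t_1,t_3]$. If $z$ lies outside the three closed discs, then the function $R$ of the third interval is the product of those of the first two. So both terms in (3.4) are additive. For almost all such $z$, and then by continuity for all of them,
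$$
\operatorname{Arg}\frac{z-c_2}{z-c_1}+\operatorname{Arg}\frac{z-c_3}{z-c_2}-\operatorname{Arg}\frac{z-c_3}{z-c_1}=0 .
$$
At an interior point of the triangle $c_1c_2c_3$ the left side is $\pm2\pi$. Thus the triangle is covered by $\overline D_1,\overline D_2,\overline D_3$, and each side $[c_i,c_j]$ is covered by $\overline D_i\cup\overline D_j$. By the Knaster–Kuratowski–Mazurkiewicz lemma the three closed discs have a common point. (If the triangle is degenerate, pull the discs back to a standard triangle by an affine map.) Helly's theorem completes the proof. ∎

## 4. Circles on which the extensions agree

We begin with an observation which holds for any continuous path.

**Lemma 4.1** *Suppose that each point of an interval $J$ has a neighbourhood in which $p(t)\sim p(t')$ for all $t,t'$. Then $F_t$ does not depend on $t\in\overline J$.*

**Proof.** For fixed $z$ the function $t\mapsto F_t(z)$ is continuous. It is locally constant on the open set $\{t\in J:z\in D_t\}$ and equals $f(z)$ on the rest of $J$. So it is constant. ∎

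**Proposition 4.2** *Suppose that $p$ is injective and parametrized by arc length. Let $a<s<b$ and assume that $D_s\not\subset\overline D_a\cup\overline D_b$. Then there is an open interval $J$ containing $s$ such that either $E_s\cap J$ has measure zero, or $F_t=F_s$ for all $t\in J$.*

**Proof.** Write $E=E_s$ and choose a disc $U\subset D_s\cap X$. For $p=(c,r)$ and $z\in D_p$ put
$$
\rho=r^2-|z-c|^2,\qquad u=(z-c)/\rho .
$$
Along the path, $u=1/(w_t(z)-\overline z)$. Let $\psi\in C_c^\infty(\mathbb C)$ and $j\ge0$. Since $r^2=\rho+\rho^2|u|^2$, the function $\rho^{-j}\psi(u)$, extended by zero where $z\notin D_p$, is smooth in $(p,z)$. Evaluating it along the path, define
$$
L_j(z,\psi)=\int_E\frac{d}{dt}\bigl[\rho^{-j}\psi(u)\bigr]\,dt\qquad(z\in U).
$$
We show by induction that $L_j\equiv0$.

By Fubini's theorem, for almost every $z\in U$ the sets
$$
\{t:z\in D_t,\ F_t(z)=F_s(z)\}\quad\text{and}\quad\{t\in E:z\in D_t\}
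$$
differ by a set of measure zero. Apply Propositions 3.2 and 2.3(b) with $\alpha=F_s(z)$ and the function $w\mapsto\psi(1/(w-\overline z))$, which is smooth on the sphere and vanishes near $\overline z$. We get $L_0(z,\psi)=0$ for almost every $z\in U$, and so for every $z\in U$.

Next,
$$
\frac{\partial\rho}{\partial z}=-\rho\,\overline u,\qquad \frac{\partial u}{\partial z}=\frac1\rho+|u|^2,\qquad \frac{\partial\overline u}{\partial z}=\overline u^{\,2}.
$$
Therefore
$$
\frac{\partial}{\partial z}L_j(z,\psi)=L_{j+1}(z,\psi_u)+L_j\bigl(z,\ j\overline u\psi+|u|^2\psi_u+\overline u^{\,2}\psi_{\overline u}\bigr).
$$
If $L_j\equiv0$, the distribution $L_{j+1}(z,\cdot)$ is annihilated by $\partial/\partial u$, so it is an antiholomorphic function on $\mathbb C$. Its support lies on the curve traced by $u$, which has area zero. Hence $L_{j+1}\equiv0$.

Fix $z\in U$. The functions $u$ and $1/\rho$ are global coordinates on the open set $\Omega=\{p:z\in D_p\}$. Let $h\in C_c^\infty(\Omega)$, and choose $\chi\in C_c^\infty(\mathbb C)$ with $\chi(u)h=h$. The part of the path on which $u\in\operatorname{supp}\chi$ is a compact subset of $\Omega$. Near it we approximate $h$ in $C^1$ by polynomials in $u,\overline u,1/\rho$, and then multiply by $\chi(u)$. Since all $L_j$ vanish, we obtain
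$$
\int_E(h\circ p)'\,dt=0\qquad(h\in C_c^\infty(\Omega)).\tag{4.1}
$$

Let $J$ be an open interval containing $s$ with $p(J)\subset\Omega$, and let $N$ be the closure of $J\setminus E$ in $J$. If $\tau\in J\setminus E$, then $p(E\cap[a,\tau])$ and $p(E\cap[\tau,b])$ meet $\operatorname{supp}h$ in disjoint compact sets. Multiplying $h$ by a cutoff function which separates these sets, we deduce from (4.1) that
$$
\int_{E\cap[a,\tau]}(h\circ p)'\,dt=\int_{E\cap[\tau,b]}(h\circ p)'\,dt=0 .\tag{4.2}
$$
By continuity (4.2) holds for all $\tau\in N$.

If $N=J$, we differentiate (4.2) in $\tau$ and find that $p'=0$ almost everywhere on $E\cap J$. So $E\cap J$ has measure zero.

If $N=\emptyset$, then $J\subset E$. All $F_t$, $t\in J$, then agree near $z$, and Lemma 4.1 gives $F_t=F_s$.

In the remaining case some interval contained in $E$ has an endpoint $\tau\in N$. Since $p$ is injective, we can choose $h$ with $h(p(\tau))=1$ so that $h\circ p$ is supported arbitrarily close to $\tau$. One of the integrals in (4.2) is then $\pm1$, a contradiction. ∎

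## 5. Outline of the proof of Theorem 1.1

Assume (i). By Helly's theorem three of the closed discs have no common point. We join them by a rectifiable tree in $\mathcal P$ and prune it. Proposition 3.3 shows that the extensions agree on a part of the tree of positive length. The pruning ensures that Proposition 4.2 spreads this agreement over the whole tree, so $f$ is holomorphic on some disc of the family. An elementary argument then shows that holomorphy propagates through the family unless it is stopped by a separating circle. The necessity of (i) and (ii) is checked in Section 7.

## 6. Proof of Theorem 1.1

Assume (i) and (ii). Let $f$ be continuous on $K$ and extend holomorphically from each circle of $\mathcal P$. By connectedness, a point which lies in one closed disc of the family and outside another lies on a circle of the family. So (i) gives $K=\bigcup\overline D_p$, and each $F_p$ is a function on $K$.

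*Step 1. There is a $p\in\mathcal P$ with $F_p=f$.*

Choose three closed discs of the family, not necessarily distinct, with no common point. Their parameters lie in a set $T_0\subset\mathcal P$ of finite length which is either an arc or the union of three arcs meeting only at a common endpoint. Consider the subcontinua $T\subset T_0$ such that each of the three chosen discs contains some $D_p$, $p\in T$. By compactness and Zorn's lemma there is a minimal one. Fix it.

The discs $\overline D_p$, $p\in T$, have no common point. So $T$ is again an arc or such a union of three arcs, and the union of these discs is a compact subset of $K$. In this step we restrict $f$ to that compact set, multiply it by a positive constant and extend it to $\mathbb C$, so that Sections 3 and 4 apply.

Minimality has the following consequence.

(∗) *If $T=A\cup B$, where $A,B$ are nondegenerate continua with $A\cap B=\{p\}$, then there are $p'\in A$ and $p''\in B$ with $D_p\not\subset\overline D_{p'}\cup\overline D_{p''}$.*

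Suppose not. Then $\overline D_p\subset I_A\cup I_B$, where $I_A=\bigcap_{q\in A}\overline D_q$ and $I_B=\bigcap_{q\in B}\overline D_q$. These closed sets are disjoint, so $\overline D_p$ lies in one of them, say $I_B$. Every disc of $B$ then contains $D_p$, and $T$ can be replaced by $A$. This contradicts minimality and proves (∗). Note that $p$ is an interior point of the arc in $T$ from $p'$ to $p''$, so Proposition 4.2 applies to this arc at $p$.

Traverse $T$ by a path of unit speed which runs through each of its arcs at most twice. By Proposition 3.3 there is a $q\in T$ for which $\{p\in T:p\sim q\}$ has positive length. Let $p_0$ be a density point of this set which belongs to the set and is neither an endpoint nor a branch point of $T$. For $p$ near $p_0$ we have $D_p\cap D_{p_0}\cap D_q\ne\emptyset$, so $p\sim q$ implies $p\sim p_0$. By (∗) and Proposition 4.2, $F_p=F_{p_0}$ for all $p\in T$ near $p_0$.

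Let $S$ be the component containing $p_0$ of the closed set $\{p\in T:F_p=F_{p_0}\}$. It is a nondegenerate continuum. Suppose that $S\ne T$, and choose $p\in S$ in the closure of $T\setminus S$. Let $A$ consist of $p$ and those components of $T\setminus\{p\}$ which meet $S$. Let $B$ consist of $p$ and the other components. The set $S$ contains a neighbourhood of $p$ in $A$, so $B$ is nondegenerate too.

Take $p',p''$ from (∗). On the arc joining them, the extensions equal $F_p$ on a one-sided neighbourhood of $p$. By Proposition 4.2 they do so on a full neighbourhood. Thus $S$ meets $B\setminus\{p\}$, a contradiction.

So $F_p$ does not depend on $p\in T$. Each point lies outside some $\overline D_p$, $p\in T$, and there $F_p=f$. Hence $F_p=f$ for all $p\in T$.

*Step 2. $F_p=f$ for every $p\in\mathcal P$.*

Let $O$ be the largest open subset of $\operatorname{Int}K$ on which $f$ is holomorphic. For continuous paths in $\mathcal P$ we have:

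(∗∗) *If $C_t$ meets $O$ for each $t$ in an interval $J$, then $F_t$ does not depend on $t\in\overline J$.*

Indeed, let $s\in J$ and let $U\subset O$ be a small disc centred on $C_s$. For $t$ near $s$, the function $F_t-f$ is holomorphic on $D_t\cap U$ and vanishes on an arc of its boundary, so it vanishes on $D_t\cap U$. Thus $p(t)\sim p(t')$ for $t,t'$ near $s$, and Lemma 4.1 applies.

Suppose that $F_q\ne f$ for some $q\in\mathcal P$. On a path from the point found in Step 1 to $q$, let $p^*$ be the last point with $F_{p^*}=f$, and put $D=D_{p^*}$. Then $D\subset O$. Meeting $O$ is an open condition on a circle, so (∗∗) implies
$$
bD\cap O=\emptyset.\tag{6.1}
$$

Call a disc *comparable* if it contains $D$ or is contained in $D$. Suppose that some disc of the family is not comparable. On a path from $p^*$ to that disc let $t_1$ be the last time at which $D_t$ is comparable. If $t_2>t_1$ is close to $t_1$, then for $t_1<t\le t_2$ the disc $D_t$ meets $D$ and does not contain it. So $C_t$ meets $D$, and (∗∗) gives $F_{t_1}=F_{t_2}$. There are two cases.

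If $D_{t_1}\subset D$, then $F_{t_2}=F_{t_1}=f$, so $D_{t_2}\subset O$. But $D_{t_2}$ meets $bD$, which contradicts (6.1).

If $D_{t_1}$ contains $D$ strictly, then it contains all points of $bD$ but at most one, while $\overline D_{t_2}$ misses an arc of $bD$. So the open set $D_{t_1}\setminus\overline D_{t_2}$ meets $bD$. On this set $f=F_{t_2}=F_{t_1}$ is holomorphic, which again contradicts (6.1).

Thus all discs of the family are comparable. Since $F_q\neq f$, the disc $D_q$ is not contained in $D$. So $C_{p^*}$ separates $\mathcal P$, contrary to (ii).

*Step 3. $f$ is holomorphic on $\operatorname{Int}K$.*

We have shown that $f$ is holomorphic on $\bigcup D_p$. Each point of $K\setminus\bigcup D_p$ lies on the boundary of an open disc which misses this set. So the set lies in a countable union of Lipschitz graphs. By a theorem of Besicovitch [Be], a continuous function on an open set which is holomorphic off a relatively closed set of $\sigma$-finite length is holomorphic. This proves that (i) and (ii) are sufficient. ∎

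## 7. Examples

We first check that (i) and (ii) are necessary. If $|c|<r$, then on $b\Delta(c,r)$ we have
$$
\frac1{\overline z}=\frac{z-c}{\overline c(z-c)+r^2},
$$
and the denominator has no zero on the closed disc. For $|z|\ge r$, $z\neq0$, the function $f_r$ of (1.1) is a polynomial in $z$ and $1/\overline z$. So it has the extension property stated in Section 1. For $r=0$, circles through the origin are handled by continuity. Moreover, $f_r$ is holomorphic on no nonempty open subset of $\{|z|>r\}$.

By connectedness $D_q\setminus\overline D_p\subset K$ for all $p,q\in\mathcal P$. In particular $\operatorname{Int}K\ne\emptyset$. If (i) fails, we put a common point at the origin and use $f_0$. If a circle separates $\mathcal P$, we may assume that it is $b\Delta(0,r)$. Then $\operatorname{Int}K$ meets $\{|z|>r\}$ and we use $f_r$. This completes the proof of Theorem 1.1.

**Example 7.1** Consider the circles $b\Delta(t,1)$, $-2\le t\le2$, together with $b\Delta(2,r)$, $1\le r\le7$. The family contains two disjoint closed discs. It is not a test family, because $b\Delta(2,6)$ separates it.

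**Example 7.2** For each cube root of unity $\zeta$, join $(\zeta,9/10)$ to $(0,2)$ by a segment in $\mathbb C\times(0,\infty)$. Along each segment the discs increase, and any two discs of the resulting family overlap. Still (i) and (ii) hold, so this is a test family.

## 8. Paths of circles which are almost disjoint

We now construct a continuous family of unit circles which become pairwise disjoint after a set of length zero is removed from each. Length is denoted by $|\cdot|$. The first lemma is a Venetian blind construction; compare [CC].

**Lemma 8.1** *Given $\beta>0$, there are a polygonal path from $0$ to $1$, with sides $S_1,\dots,S_l$, and open sets $A_i\subset b\Delta$ with $|b\Delta\setminus A_i|<\beta$, such that for each $\zeta\in b\Delta$ the orthogonal projection of $\bigcup\{S_i:\zeta\in A_i\}$ to the line $\mathbb R\zeta$ has length less than $\beta$.*

**Proof.** Directions are points of $\mathbb R/\pi\mathbb Z$. The *$\phi$-shadow* of a set is the length of its orthogonal projection to a line perpendicular to the direction $\phi$. Consider the following statement.

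$(S_\gamma)$ For every $\beta>0$ there is a polygonal path from $0$ to $1$, each side $S$ of which carries an open arc $I(S)$ of directions, of length $\gamma$ and not containing the direction of $S$, such that for every $\phi$ the union of the sides with $\phi\notin I(S)$ has $\phi$-shadow less than $\beta$.

The segment $[0,1]$ shows that $(S_\pi)$ holds. We prove that $(S_\gamma)$ implies $(S_{2\gamma/3})$. The lemma then follows on taking $2\gamma<\beta$ and letting $A_i$ consist of those $\zeta$ for which the direction perpendicular to $\zeta$ lies outside $\overline{I(S_i)}$.

Take a path given by $(S_\gamma)$ for $\beta/2$, with $l$ sides, and let $\kappa>0$ be small. Fix a side $S$, with vector $v$ and with $I(S)=(\theta,\theta+\gamma)$. Let $\nu$ be the unit vector of direction $\theta+\gamma/2$ for which the direction of $v+y\nu$ increases with $y\in\mathbb R$. This direction equals $\theta+\gamma/3$ at some $y_+>0$ and $\theta+2\gamma/3$ at some $y_-<0$. Choose a partition $y_-=y_0<\dots<y_n=y_+$ which contains $0$ and has mesh less than $\kappa$.

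Say that a segment with vector $\mu(v+y_j\nu)$, $\mu>0$, has *type* $j$ and *weight* $\mu$. If $0<j<n$, then $y_j$ is a convex combination of $y_{j-1}$ and $y_{j+1}$. So the segment can be replaced by a zigzag with the same endpoints, whose sides have types $j\pm1$ and total weight $\mu$. We take the zigzag so fine that its sides have weight at most $\mu/2$ and lie within distance $\kappa\mu/2$ of the segment.

Start with $S$ and repeat this operation on all sides of types other than $0$ and $n$. All descendants of a segment of weight $\mu$ stay within distance $\kappa\mu$ of it. The distribution of weight among the types evolves as a nearest-neighbour random walk absorbed at $0$ and $n$. So after finitely many steps the sides of the other types have total length less than $\kappa$, and we stop.

Give the sides of type $n$ the arc $(\theta+\gamma/3,\theta+\gamma)$ and the sides of type $0$ the arc $(\theta,\theta+2\gamma/3)$. Give each remaining side any arc of length $2\gamma/3$ not containing its direction. Do this for every $S$.

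Fix $\phi$ and consider the new sides whose arcs miss $\phi$. The unabsorbed sides have total length at most $l\kappa$. The descendants of those $S$ with $\phi\notin I(S)$ together have $\phi$-shadow at most $\beta/2+2l\kappa$.

It remains to consider absorbed descendants of an $S$ with $\phi\in I(S)$. If they have type $n$, then $\phi\in(\theta,\theta+\gamma/3]$, so $\phi$ is the direction of $v+y\nu$ for some $y\in(0,y_+]$. Choose $y_j\in[0,y_+]$ with $|y_j-y|<\kappa$. Each side of type $n$ has a first ancestor of type $j$, possibly itself. These first ancestors have total weight at most $1$. One of weight $\mu$ has $\phi$-shadow at most $\kappa\mu$, so its descendants have $\phi$-shadow at most $3\kappa\mu$. The contribution of $S$ is thus at most $3\kappa$. Type $0$ is symmetric, and for given $\phi$ only one of the two types occurs.

The total is at most $\beta/2+6l\kappa$, which is less than $\beta$ for small $\kappa$. ∎

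Call a continuous path $c:\mathbb R\to\mathbb C$ *periodic* if $c(t+1)=c(t)+1$. Say that it has *property $N(\delta)$* if there is a closed set $Z\subset\mathbb R\times b\Delta$, invariant under $t\mapsto t+1$, such that
$$
|\{\zeta:(t,\zeta)\notin Z\}|<\delta\qquad(t\in\mathbb R),\tag{8.1}
$$
$$
(t,\zeta),(t',\zeta')\in Z,\quad c(t)+\zeta=c(t')+\zeta'\quad\Longrightarrow\quad|c(t)-c(t')|<\delta .\tag{8.2}
$$
By periodicity and compactness, the same $Z$ works for all periodic paths uniformly close to $c$.

**Lemma 8.2** *Let $c$ be a periodic piecewise linear path with no constant piece, and let $0<\delta<1$. For all large $n$ there are paths $c_n$ of the same kind which have property $N(\delta)$, have a Lipschitz constant independent of $n$, and satisfy $\sup|c_n-c|=O(1/n)$.*

**Proof.** We shall choose small numbers $\kappa>0$ and then $\beta<\delta/2$. Let $P:[0,1]\to\mathbb C$ be the path of Lemma 8.1, traversed with constant speed. Choose compact sets $A_i'\subset A_i$ with $|b\Delta\setminus A_i'|<\beta$. Below, $M$ denotes constants depending only on $c$. The constants in $O(\cdot)$ may depend on $c,\delta,\kappa,\beta,P$, but not on $n$ or $t$.

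Divide each interval of linearity of $c$ into $n$ equal parts. If $c$ maps such a part onto $[y,y+v]$, let $c_n$ run there along $y+vP$. We call this a *block*. The paths $c_n$ satisfy the last two assertions of the lemma.

Let $Z_0$ be the union, over all blocks and all $i$, of the products of the closed parameter interval of the side $y+vS_i$ with $(v/|v|)A_i'$. Let $B$ be the set of $(t,\zeta)$ such that $c_n(t)+\zeta=c_n(t')+\zeta'$ for some $(t',\zeta')\in Z_0$ with $|c_n(t)-c_n(t')|\ge\delta$. Both sets are closed and periodic. We claim that
$$
|\{\zeta:(t,\zeta)\in B\}|<\delta/2\qquad(t\in\mathbb R).\tag{8.3}
$$

Put $x=c_n(t)$. We must estimate the length of the set of points $z=y'+\zeta'\in b\Delta(x,1)$, where $y'=c_n(t')$, $(t',\zeta')\in Z_0$ and $|y'-x|\ge\delta$. For large $n$ only blocks with $\delta/2\le|y-x|\le2+\kappa$ contribute.

Consider first the blocks with $|y-x|\ge2-\kappa$. Their initial points $y$ lie on at most $M$ segments of length at most $M\sqrt\kappa$. For large $n$ the corresponding points $z$ lie within $M\sqrt\kappa$ of $(x+y)/2$. So these blocks together contribute at most $M\sqrt\kappa$.

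Now fix a block with $\delta/2\le|y-x|\le2-\kappa$. The circles $b\Delta(x,1)$ and $b\Delta(y,1)$ meet in two points, at an angle whose sine is at least some $s_0=s_0(\delta,\kappa)>0$. Each point $z$ coming from this block lies within $O(1/n)$ of one of them, say $z_0=y+\zeta_0$. Then $\zeta'-\zeta_0=O(1/n)$, and since both are unit vectors,
$$
\operatorname{Re}\bigl((z-z_0)\overline\zeta_0\bigr)=\operatorname{Re}\bigl((y'-y)\overline\zeta_0\bigr)+O(n^{-2}).\tag{8.4}
$$
For some $i$ we have $y'\in y+vS_i$ and $\zeta'\in(v/|v|)A_i'$. For large $n$ this gives $\zeta_0\in(v/|v|)A_i$. By Lemma 8.1, the first term on the right of (8.4) lies in a fixed union of at most $l$ intervals, of total length less than $\beta|v|$. The left side has derivative at least $s_0/2$ in absolute value along $b\Delta(x,1)$ near $z_0$. So the block contributes at most $4\beta|v|/s_0+O(n^{-2})$.

There are $O(n)$ such blocks, and the sum of their $|v|$ is at most $M$. The left side of (8.3) is therefore at most
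$$
M\sqrt\kappa+M\beta/s_0+O(1/n).
$$
Choosing $\kappa$, then $\beta$, then $n$, we obtain (8.3).

The lengths of the sections of the closed $r$-neighbourhood of $B$ are periodic upper semicontinuous functions of $t$. As $r\to0$ they decrease to the left side of (8.3). So for small $r$ they are all less than $\delta/2$. Removing the open $r$-neighbourhood of $B$ from $Z_0$, we get a set $Z$ which satisfies (8.1) and (8.2). ∎

**Proposition 8.3** *Let $\omega$ and $\varepsilon$ be as in Theorem 1.2. There is a function $e$ satisfying the conditions on $e$ in that theorem for which the closed set $\Gamma=\{t+e(t):t\in\mathbb R\}$ has the following property. There is a $\sigma$-compact set $Z\subset\Gamma\times b\Delta$ such that each section $\{\zeta:(x,\zeta)\in Z\}$, $x\in\Gamma$, has full length, and the map $\Pi(x,\zeta)=x+\zeta$ is injective on $Z$.*

**Proof.** Start with $c^0(t)=t$. Obtain $c^j$ from $c^{j-1}$ by Lemma 8.2 with $\delta=2^{-j}$ and a large $n=n_j$, and let $Z_j$ be the corresponding set. The difference $d_j=c^j-c^{j-1}$ has period $1$ and satisfies
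$$
|d_j(t)-d_j(s)|\le M_j\min(|t-s|,1/n_j),
$$
with $M_j$ independent of $n_j$. By the assumptions on $\omega$, the right side is at most $2^{-j}\omega(|t-s|)$ if $n_j$ is large.

We also take the $n_j$ so large that $\sum\sup|d_j|<\varepsilon$, and that the limit $c=\lim c^j$ satisfies (8.2) with $Z_j$ and $2^{-j}$ for every $j$. Put $e=\sum d_j$. Let $Z$ be the image of $\bigcup_i\bigcap_{j\ge i}Z_j$ under $(t,\zeta)\mapsto(c(t),\zeta)$. Its sections have full length by (8.1), and $\Pi|Z$ is injective by (8.2). ∎

## 9. Proof of Theorem 1.2

Let $\Gamma$, $Z$ and $\Pi$ be as in Proposition 8.3, and put $W=\Gamma\times b\Delta$. Write $C_0$ for the continuous functions vanishing at infinity. Let $\mathcal B\subset C_0(W)$ be the closed linear span of the functions $\varphi(x)\zeta^j$, where $\varphi\in C_0(\Gamma)$ and $j\ge0$. The map $\Pi:W\to\mathbb C$ is proper, and
$$
\mathcal A=\{f\in C_0(\mathbb C):\ f\circ\Pi\in\mathcal B\}
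$$
is a Banach space. Each $f\in\mathcal A$ extends holomorphically from every circle $b\Delta(x,1)$, $x\in\Gamma$.

Let $L$ be any circle of radius different from $1$. We show that the operator
$$
T:C_0(\mathbb C)\to\bigl(C_0(W)/\mathcal B\bigr)\oplus C(L),\qquad Tf=\bigl([f\circ\Pi],\,f|L\bigr),
$$
is surjective. It suffices to show that its adjoint is bounded below. The adjoint sends $(\nu,\sigma)$ to $\Pi_*\nu+\sigma$, where $\nu$ is a finite complex measure on $W$ annihilating $\mathcal B$ and $\sigma$ is a finite complex measure on $L$.

Disintegrate $\nu$ into measures $\nu_x$ on $b\Delta$ with respect to the projection $\mu$ of $|\nu|$ to $\Gamma$. For $\mu$-almost every $x$ we have $\int\zeta^j\,d\nu_x=0$ for all $j\ge0$. By the theorem of F. and M. Riesz, such a measure $\nu_x$ is absolutely continuous with respect to length.

The sections of $Z$ have full length, and $L$ meets each unit circle in at most two points. So $\nu$ is concentrated on the $\sigma$-compact set $Z\setminus\Pi^{-1}(L)$. Since $\Pi$ is injective there, $\|\Pi_*\nu\|=\|\nu\|$, and $\Pi_*\nu$ is concentrated off $L$. Thus
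$$
\|\Pi_*\nu+\sigma\|=\|\nu\|+\|\sigma\|,
$$
and $T$ is surjective.

In particular, every continuous function on $L$ is the restriction of a member of $\mathcal A$. Taking the function $\overline z$, we see that $f\mapsto\int_Lf\,dz$ is a nonzero continuous functional on $\mathcal A$. Let $L$ run through the circles with rational centre and rational radius less than $1$. By Baire's theorem there is an $f\in\mathcal A$ with $\int_Lf\,dz\ne0$ for all these circles. By Cauchy's theorem, $f$ is holomorphic on no nonempty open set. ∎
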